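\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
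\newcommand{\git}{/\!/}
\newcommand{\ham}{/\!\!/\!\!/}

\title[Minimal nilpotent orbits of types A and D]{A short proof of the connection between minimal nilpotent orbits of types A and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bO_n$ be the minimal nilpotent orbit of $\mathfrak{sl}_n$. Fu and Liu proved that, for $n\geq 3$, the affine closure of $T^*\bO_n$ is a $\bC^*$-Hamiltonian reduction of the minimal nilpotent orbit closure of $\mathfrak{so}_{2n+2}$. They deduced that it is terminal and has no symplectic resolution. We give short proofs of these results. The isomorphism comes from one dimension count on an intersection of four quadrics. Symplectic resolutions, projective or not, are excluded by following a single line to the vertex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Normalized nilpotent orbit closures are basic examples of symplectic varieties in the sense of Beauville \cite{Bea00}. These are the normal varieties whose smooth locus carries a symplectic form that extends to a regular $2$-form on every resolution. When the extension is non-degenerate, one speaks of a \emph{symplectic resolution}. We work over $\bC$. By a resolution we mean a proper birational morphism from a smooth variety, with no projectivity assumption.

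Further examples arise as \emph{affine closures} $\overline{X}^{\aff}\coloneqq\Spec\sO(X)$ of cotangent bundles $X$. This paper concerns $X=T^*\bO_n$, where $\bO_n\subset\mathfrak{sl}_n$ is the minimal nilpotent orbit. On the quantum side, Levasseur and Stafford \cite{LS99} described the differential operators on $\bO_n$ in terms of $\mathfrak{so}_{2n+2}$. On the classical side, Fu and Liu showed in \cite{FL25} that $\overline{T^*\bO_n}^{\aff}$ is symplectic, and then obtained the two theorems below. Our aim is to give simpler proofs of both.

\begin{thm}[{\cite[Theorem 1.1]{FL26}}]\label{t.res}
For every $n\geq 2$, the variety $\overline{T^*\bO_n}^{\aff}$ is symplectic and terminal, and it admits no symplectic resolution.
\end{thm}

Theorem \ref{t.res} rests on a model of type D. Let $\bfO_n\subset\mathfrak{so}_{2n+2}$ be the minimal nilpotent orbit. Let $\bC^*\subset\SO_{2n+2}$ be the subgroup with weights $1$, $-1$, $0$, of multiplicities $n$, $n$, $2$, on $\bC^{2n+2}$. Write $\mu\colon\overline{\bfO}_n\to\bC$ for its moment map, and put $\overline{\bfO}_n\ham\bC^*\coloneqq\mu^{-1}(0)\git\bC^*$.

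\begin{thm}[{\cite[Theorem 1.2]{FL26}}]\label{t.main}
For every $n\geq 3$, there is an isomorphism
\[
\overline{T^*\bO_n}^{\aff}\cong\overline{\bfO}_n\ham\bC^*.
\]
\end{thm}

The proof of Theorem \ref{t.main} in \cite{FL26} starts from the realization of $\overline{\bfO}_n$ as the affine closure of the cotangent bundle of a punctured quadric cone \cite[Theorem 4.2]{FL25}, and checks that it respects the symplectic forms. It then proves that the shell $\mu^{-1}(0)$ is normal, using the Cohen--Macaulay property of $\overline{\bfO}_n$, and bounds the boundary by computations in matrix charts. Theorem \ref{t.res} is derived there from slice theorems, variation of GIT, and a theorem of Namikawa on $\bQ$-factorial terminalizations.

We keep the plan of extending functions across a boundary of codimension two, but we carry it out on the affine scheme
\[
Z=\bigl\{\langle x_i,y_j\rangle=s_it_j+s_jt_i,\quad i,j=1,2\bigr\},
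\]
where $x_i\in\bC^n$, $y_i\in(\bC^n)^*$ and $s_i,t_i\in\bC$. Its quotient by $\SL_2$ is the shell. Setting $(s_1,s_2)=(0,1)$ eliminates $t_1,t_2$ and leaves the equations that describe $T^*\bO_n$. Since $Z$ is cut out by only four equations, a single dimension count shows at once that it is irreducible and normal, and that its boundary is small. Besides Serre's criterion, this proof of Theorem \ref{t.main} needs only the first fundamental theorem for $\SL_2$.

For Theorem \ref{t.res}, we show that a symplectic resolution would carry a principal $\bC^*$-bundle which is an open subset of the shell. Properness would force this subset to contain the vertex, where the action is not free. We use no result of \cite{FL25,FL26}. On the other hand, we do not recover the analytic germs or the $\bQ$-factorial terminalizations, which are also determined in \cite{FL26}.

\begin{rem}
Several of the ideas used here are known. The presentation of $\overline{\bfO}_n$ as an $\SL_2$-reduction, and the method of proving normality through a complete intersection, go back to Kraft and Procesi \cite{KP82}. Trading an $\SL_2$-reduction for a reduction by a unipotent subgroup is the mechanism of Dancer, Kirwan and Swann \cite{DKS13}. Jia \cite{Jia21,Jia25} combined the two to realize minimal orbit closures of type D as affine closures of other cotangent bundles. The description of $\bO_n$ by a quadric cone is the one used in \cite{LS99,FL26}. The bundle in \S\,\ref{ss.res} is the characteristic space from the theory of Cox rings \cite[\S\,1.6]{ADHL15}, a theory applied to non-projective crepant resolutions by Hubbard \cite{Hub24}. Finally, Fu and Liu report that Jia found Theorem \ref{t.main} independently, by another construction. We have not seen that argument and cannot compare it with ours.
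\end{rem}

\section{The cotangent bundle of \texorpdfstring{$\bO_n$}{On}}\label{s.cot}

In this section, we write $X\coloneqq T^*\bO_n$ as a quotient of an explicit variety. Put $V=\bC^n$ and
\[
Y\coloneqq\{(x,y)\in V\times V^*\mid x\neq0,\ y\neq0,\ \langle x,y\rangle=0\}.
\]
The orbit $\bO_n$ consists of the traceless matrices of rank one. Hence the map $Y\to\bO_n$, $(x,y)\mapsto x\otimes y$, is a principal bundle for the action $\lambda\cdot(x,y)=(\lambda x,\lambda^{-1}y)$ of $\bC^*$. The fiber product
\[
E\coloneqq Y\times_{\bO_n}X
\]
is a vector bundle over $Y$ and a principal $\bC^*$-bundle over $X$.

Let $S\subset(V\times V^*)^2$ be the scheme of all $(x_1,y_1,x_2,y_2)$ satisfying
\begin{equation}\label{eq.S}
\langle x_1,y_1\rangle=0,\qquad\langle x_1,y_2\rangle=\langle x_2,y_1\rangle,
\end{equation}
and let $S^\circ\subset S$ be the open subset where $x_1\neq0$ and $y_1\neq0$. The group $\bC^*$ acts on both factors as above. The additive group $U=(\bC,+)$ acts by adding multiples of $(x_1,y_1)$ to $(x_2,y_2)$.

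\begin{lem}\label{l.S}
The scheme $S^\circ$ is smooth and irreducible of dimension $4n-2$. It is a $\bC^*$-equivariant principal $U$-bundle over $E$.
\end{lem}

\begin{proof}
Over $(x_1,y_1)\in Y$, the second equation in \eqref{eq.S} is a non-zero linear condition on $(x_2,y_2)$. So $S^\circ$ is a vector bundle of rank $2n-1$ over $Y$, which gives the first assertion.

Identify $(x_2,y_2)$ with the covector $(\dot x,\dot y)\mapsto\langle\dot x,y_2\rangle+\langle x_2,\dot y\rangle$ at the point $(x_1,y_1)$ of $V\times V^*$. This identification is $\bC^*$-equivariant. The second equation in \eqref{eq.S} says that the covector kills the tangent vector $(x_1,-y_1)$ to the $\bC^*$-orbit, that is, that its restriction to $Y$ lies in $E\subset T^*Y$. The restriction is zero exactly when the covector is a multiple of $d\langle x,y\rangle$, that is, when $(x_2,y_2)\in\bC\cdot(x_1,y_1)$. We thus obtain an exact sequence $0\to Y\times\bC\to S^\circ\to E\to0$ of vector bundles on $Y$, in which $U$ acts by translation along the kernel.
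\end{proof}

\section{The reduction of \texorpdfstring{$\overline{\bfO}_n$}{On} via four quadrics}\label{s.Z}

Throughout this section, $n\geq3$.

\subsection{Setup}

Let $W=V\oplus V^*\oplus\bC\oplus\bC$. We write its vectors as $w_i=(x_i,y_i,s_i,t_i)$ and use the non-degenerate symmetric form
\[
(w_i,w_j)=\langle x_i,y_j\rangle+\langle x_j,y_i\rangle-2(s_it_j+s_jt_i).
\]
Identify $\mathfrak{so}_{2n+2}=\mathfrak{so}(W)$ with $\Lambda^2W$, where $w_1\wedge w_2$ is the operator $w\mapsto(w_2,w)w_1-(w_1,w)w_2$. The variety $\overline{\bfO}_n$ consists of the square-zero elements of rank at most two, so
\begin{equation}\label{eq.O}
\overline{\bfO}_n=\{w_1\wedge w_2\mid(w_1,w_1)=(w_1,w_2)=(w_2,w_2)=0\}.
\end{equation}
Our subgroup $\bC^*\subset\SO(W)$ acts with weight $1$ on $V$, with weight $-1$ on $V^*$, and trivially on $\bC\oplus\bC$. If $h\in\mathfrak{so}(W)$ is its generator, then the moment map is, up to a non-zero constant, the linear form $\mu(\xi)=\frac12\Tr(h\xi)$. Explicitly,
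\begin{equation}\label{eq.mu}
\mu(w_1\wedge w_2)=(hw_1,w_2)=\langle x_1,y_2\rangle-\langle x_2,y_1\rangle.
\end{equation}
Denote by $N\subset\overline{\bfO}_n$ the zero scheme of $\mu$, and by $M\coloneqq N\git\bC^*$ the Hamiltonian reduction.

\subsection{Geometry of \texorpdfstring{$Z$}{Z}}

Let $Z\subset W^2$ be the subscheme defined by the three equations in \eqref{eq.O} and the vanishing of \eqref{eq.mu}. Taking linear combinations, we can write these four equations as
\begin{equation}\label{eq.Z}
\langle x_i,y_j\rangle=s_it_j+s_jt_i\qquad(i,j=1,2).
\end{equation}
The group $G\coloneqq\SL_2\times\bC^*$ acts on $Z$, with $\SL_2$ acting on the second factor of $W^2=W\otimes\bC^2$. Put $s=(s_1,s_2)$, $t=(t_1,t_2)$ and
\[
\bfx\coloneqq s_2x_1-s_1x_2,\qquad\bfy\coloneqq s_2y_1-s_1y_2.
\]
The vectors $\bfx$ and $\bfy$ are components of $w_1\wedge w_2$, so they are $\SL_2$-invariant. Let $Z^\circ\subset Z$ be the open subset where $\bfx\neq0$ and $\bfy\neq0$. Note that $s\neq0$ on $Z^\circ$.

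\begin{lem}\label{l.slice}
There is a $G$-equivariant isomorphism $Z\cap\{s\neq0\}\cong\SL_2\times^US$, which restricts to $Z^\circ\cong\SL_2\times^US^\circ$. In particular, $Z^\circ$ is smooth and irreducible of dimension $4n$, and it is a $\bC^*$-equivariant principal $\SL_2$-bundle over $E$.
\end{lem}

\begin{proof}
The map $s\colon Z\to\bC^2$ is $\SL_2$-equivariant and $\bC^*$-invariant. The group $\SL_2$ is transitive on $\bC^2\setminus\{0\}$, and the stabilizer of $(0,1)$ is $U$, acting by $(w_1,w_2)\mapsto(w_1,w_2+cw_1)$. So it is enough to identify the fiber over $s=(0,1)$ with $S$. On this fiber, the equations \eqref{eq.Z} read
\begin{equation}\label{eq.slice}
\langle x_1,y_1\rangle=0,\qquad\langle x_1,y_2\rangle=t_1=\langle x_2,y_1\rangle,\qquad\langle x_2,y_2\rangle=2t_2.
\end{equation}
Eliminating $t_1$ and $t_2$ leaves exactly \eqref{eq.S}. Moreover, $(\bfx,\bfy)=(x_1,y_1)$ on this fiber, so $Z^\circ$ corresponds to $S^\circ$. The remaining assertions follow from Lemma \ref{l.S}.
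\end{proof}

The following dimension count is the heart of the proof.

\begin{prop}\label{p.Z}
The scheme $Z$ is an irreducible normal variety of dimension $4n$, and $Z\setminus Z^\circ$ has codimension at least two in it.
\end{prop}

\begin{proof}
First consider the part of $Z\setminus Z^\circ$ where $s\neq0$. The subset $\{x_1=0\}$ of $S$ is the hypersurface $\langle x_2,y_1\rangle=0$ in $\bC^{3n}$, and the subset $\{y_1=0\}$ is similar. By Lemma \ref{l.slice}, this part has dimension $2+(3n-1)=3n+1$.

Next consider the part where $s=0$. Here $t$ is arbitrary, and \eqref{eq.Z} says that $y_1$ and $y_2$ vanish on the span of $x_1$ and $x_2$. The stratum on which this span has dimension $r$ has dimension
\[
2+r(n+2-r)+2(n-r),
\]
which equals $2n+2$, $3n+1$ and $4n-2$ for $r=0$, $1$ and $2$ respectively.

As $n\geq3$, we conclude that $\dim(Z\setminus Z^\circ)\leq4n-2$. But $Z$ is defined by four equations in $\bC^{4n+4}$, so each of its components has dimension at least $4n$. Hence $Z^\circ$ is dense, and $Z$ is an irreducible complete intersection which is smooth in codimension one. By Serre's criterion, it is reduced and normal.
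\end{proof}

\subsection{The shell \texorpdfstring{$N$}{N} as a quotient}

Let $p\colon W^2\to\Lambda^2W$ be the map $(w_1,w_2)\mapsto w_1\wedge w_2$. The first fundamental theorem for $\SL_2$ \cite[\S\,9]{PV94} states that $p^*$ maps $\sO(\Lambda^2W)$ onto $\sO(W^2)^{\SL_2}$.

\begin{lem}\label{l.N}
The map $p$ induces a $\bC^*$-equivariant isomorphism $Z\git\SL_2\cong N$. Consequently, $M\cong Z\git G$ is irreducible and normal.
\end{lem}

\begin{proof}
Since $Z$ is reduced, \eqref{eq.O} and \eqref{eq.mu} show that $p$ maps it to the scheme $N$. The homomorphism $\sO(N)\to\sO(Z)^{\SL_2}$ is surjective, by the fundamental theorem and the reductivity of $\SL_2$.

For injectivity, let $I\subset\sO(W^2)$ be the $\SL_2$-stable ideal generated by the functions $(w_i,w_j)$. Suppose that $\varphi\in\sO(\Lambda^2W)$ pulls back to zero on $Z$, so that $p^*\varphi\in I+(p^*\mu)$. Applying the Reynolds operator and the fundamental theorem, we find $\psi\in\sO(\Lambda^2W)$ with $p^*(\varphi-\mu\psi)\in I$. By \eqref{eq.O}, the function $\varphi-\mu\psi$ vanishes on $\overline{\bfO}_n$. Thus $\varphi=0$ in $\sO(N)$.
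\end{proof}

\section{Proofs of Theorems \ref{t.res} and \ref{t.main}}

We keep the notation of \S\,\ref{s.cot} and \S\,\ref{s.Z}, and we assume $n\geq3$ until \S\,\ref{ss.end}.

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.N}, Proposition \ref{p.Z} and Lemma \ref{l.slice}, in this order, we have $\bC^*$-equivariant isomorphisms
\begin{equation}\label{eq.main}
\sO(N)\cong\sO(Z)^{\SL_2}=\sO(Z^\circ)^{\SL_2}\cong\sO(E).
\end{equation}
Taking $\bC^*$-invariants gives $\sO(M)\cong\sO(E)^{\bC^*}=\sO(T^*\bO_n)$.
\end{proof}

\begin{rem}
For $n=2$ we have $3n+1=4n-1$, and the boundary of $Z^\circ$ contains divisors. The theorem is indeed false in this case \cite[\S\,4.3]{FL26}.
\end{rem}

The subset $Z^\circ$ is the non-vanishing locus of the $G$-invariant map $\bfx\otimes\bfy$. It is therefore the full preimage of an open subset of $N$, and of an open subset of $M$. These open subsets are the categorical quotients of $Z^\circ$ by $\SL_2$ and by $G$. By Lemma \ref{l.slice}, they are $E$ and $X$. From now on we regard
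\[
E=\{\bfx\neq0,\ \bfy\neq0\}\subset N\qquad\text{and}\qquad X\subset M
\]
as open subsets. The map $Z^\circ\to X$ is a principal $G$-bundle.

\subsection{Singularities of \texorpdfstring{$M$}{M}}

\begin{prop}\label{p.sing}
In $M$, the complement of $X$ has codimension at least two, and $M_{\sing}$ has codimension at least four.
\end{prop}

\begin{proof}
We claim that a closed $G$-orbit in $Z$ on which $s\neq0$ lies in $Z^\circ$. If not, it contains a point with $s=(0,1)$, and with $x_1=0$ or $y_1=0$. In either case $t_1=0$ by \eqref{eq.slice}. If $x_1=0$, act by $\operatorname{diag}(\tau^{-1},\tau)\in\SL_2$ together with $\tau^{-1}\in\bC^*$. This fixes $w_1=(0,y_1,0,0)$ and sends $w_2$ to $(x_2,\tau^2y_2,\tau,\tau t_2)$. The limit as $\tau\to0$ has $s=0$, so the orbit is not closed. If $y_1=0$, use $\tau\in\bC^*$ instead. This proves the claim.

Exchanging $s$ and $t$ preserves \eqref{eq.Z} and commutes with $G$, so it defines an involution $\sigma$ of $Z$ and of $M$. Every point of $M$ is the image of a closed orbit, so the claim gives
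\[
M=X\cup\sigma(X)\cup\Sigma,\qquad\text{where}\quad\Sigma\coloneqq\bigl(Z\cap\{s=t=0\}\bigr)\git G.
\]
The group $G$ acts on $(V\oplus V^*)\otimes\bC^2\cong\Hom(\bC^2,V)\oplus\Hom(V,\bC^2)$ through the surjection $G\to\GL_2$. By the first fundamental theorem for $\GL_2$ \cite[\S\,9]{PV94}, the invariants are generated by the entries of the composite $A=x_1\otimes y_2-x_2\otimes y_1$. When $s=t=0$, all the $\langle x_i,y_j\rangle$ vanish, and so $A^2=0$. Thus $\Sigma$ embeds in the set of square-zero matrices of rank $r\leq2$. Those of rank $r$, if any, form an orbit of dimension $2r(n-r)$, and hence
\[
\dim\Sigma\leq\max\{2n-2,\,4n-8\}=4n-8=\dim M-4.
\]
As $X$ and $\sigma(X)$ are smooth and open, this gives the second assertion. For the first, it remains to bound $\sigma(X)\setminus X$. Its preimage under the principal bundle $\sigma(Z^\circ)\to\sigma(X)$ lies in $Z\setminus Z^\circ$, so it has codimension at least two by Proposition \ref{p.Z}.
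\end{proof}

\subsection{Resolutions of \texorpdfstring{$M$}{M}}\label{ss.res}

We use van der Waerden's purity theorem \cite[1.40]{Deb01} in the following form: a resolution of a normal $\bQ$-factorial variety which contracts no divisor is an isomorphism.

\begin{prop}\label{p.small}
Every resolution $f\colon\widetilde M\to M$ contracts a divisor.
\end{prop}

\begin{proof}
Suppose not. By purity, $f$ is an isomorphism over the smooth subset $X$. By Proposition \ref{p.sing}, the complement of $X$ in $\widetilde M$ has codimension at least two. Line bundles on $X$ extend to the smooth variety $\widetilde M$, so $E\to X$ extends to a principal $\bC^*$-bundle $P\to\widetilde M$. The variety $P$ is smooth and $P\setminus E$ has codimension at least two. Together with \eqref{eq.main}, this gives
\[
\sO(P)=\sO(E)=\sO(N)\qquad\text{and}\qquad\Pic P=\Pic E=\Pic Y=0.
\]
The last equality holds because $Y$ is open in an affine quadric cone of rank $2n\geq6$, and such a cone is factorial \cite[Exercise II.6.5]{Har77}.

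The complement of a non-empty affine open subset of $P$ has pure codimension one. Since $\Pic P=0$, it is the zero set of a regular function. So $P$ is covered by affine open subsets of the form $\{g\neq0\}$ with $g\in\sO(P)$, and the canonical map $P\to\Spec\sO(P)=N$ is an open embedding. This map is equivariant and extends $E\subset N$. As $\bC^*$ acts freely on $P$, the vertex $0\in N$ does not lie in $P$.

Let $e_1,\dots,e_n$ be a basis of $V$, and let $\xi\in E\subset\Lambda^2W$ be the image of the point $(x_1,y_1,x_2,y_2)=(e_1,e_2^*,e_3,e_3^*)$ of $S^\circ$. The components of $\xi$ in $\Lambda^2V$ and $\Lambda^2V^*$ are $e_1\wedge e_3$ and $e_2^*\wedge e_3^*$. They are non-zero, and their $\bC^*$-weights are $2$ and $-2$. The line $\tau\mapsto\tau\xi$ lies in $N$, and in $E$ for $\tau\neq0$. Since $f$ is proper, the induced map $\bA^1\to M$ lifts to $\widetilde M$. Since $\bC^*$-bundles on $\bA^1$ are trivial, it lifts further to a morphism $\gamma\colon\bA^1\to P\subset N$. For $\tau\neq0$ we then have
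\[
\gamma(\tau)=\lambda(\tau)\cdot(\tau\xi),
\]
where $\lambda\colon\bA^1\setminus\{0\}\to\bC^*$ is a morphism, hence of the form $c\tau^k$ with $k\in\bZ$. The components of $\gamma$ in $\Lambda^2V$ and $\Lambda^2V^*$ have orders $1+2k$ and $1-2k$ at $\tau=0$. Both orders are non-negative, so $k=0$. But then $\gamma(0)=0\notin P$, a contradiction.
\end{proof}

\subsection{Conclusion}\label{ss.end}

As in \cite{FL26}, we appeal to a general criterion: \emph{a normal variety whose smooth locus carries a symplectic form, and whose singular locus has codimension at least four, is symplectic and terminal}. Here the extension of the form is due to Flenner \cite{Fle88}, and terminality to Namikawa \cite[Corollary 1]{Nam01}; see also \cite[Theorem 3.4]{BL22}. A symplectic resolution is crepant, so a symplectic resolution of a terminal variety contracts no divisor.

\begin{proof}[Proof of Theorem \ref{t.res}]
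Let $n\geq3$, so that $\overline{T^*\bO_n}^{\aff}\cong M$. By Proposition \ref{p.sing}, the canonical symplectic form of $X$ extends to $M_{\reg}$. The extension is non-degenerate, since its top exterior power could only vanish along a divisor. By the same proposition and the criterion above, $M$ is symplectic and terminal. By Proposition \ref{p.small}, it has no symplectic resolution.

For $n=2$, we have $\bO_2\cong(\bC^2\setminus\{0\})/\{\pm1\}$, and so $\overline{T^*\bO_2}^{\aff}\cong\bC^4/\{\pm1\}$. The criterion shows that this variety is symplectic and terminal. It is also singular and $\bQ$-factorial, so by purity every resolution contracts a divisor, and none is symplectic.
\end{proof}

\end{document}
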